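\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\TT}{\mathbb T}
\newcommand{\SSph}{\mathbb S}
\newcommand{\RR}{\mathbb R}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}

\title[Two-positive Ricci curvature and fundamental groups]
{Two-positive Ricci curvature on $\mathbb T^k\times\mathbb S^m$ and with prescribed fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

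\subjclass[2020]{Primary 53C21; Secondary 53C20, 57R65}
\keywords{$k$-positive Ricci curvature, surgery, fundamental group,
Bakry--\'Emery tensor}

\begin{document}

\begin{abstract}
For every closed manifold $N$ and all sufficiently large $m$, the
product $N\times\SSph^m$ carries a metric of two-positive Ricci
curvature. For $N=\TT^k$ and large $m$, this lowers the index $k$ in a
theorem of H.~Chen and Y.~Zhang to the optimal value two. We also show
that, in every dimension $n\geq4$, every finitely presented group is
the fundamental group of a closed manifold of two-positive Ricci
curvature. In codimension at least four, we extend the range of
Wolfson's surgery theorem by one.
\end{abstract}

\maketitle

\section{Introduction}

For a symmetric bilinear form $T$ on a Euclidean space, let
$\sigma_k(T)$ be the sum of its $k$ smallest eigenvalues, and call $T$
\emph{$k$-positive} if $\sigma_k(T)>0$. A Riemannian manifold $(M^n,g)$
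has \emph{$k$-positive Ricci curvature} if $\Ric_g$ is $k$-positive
everywhere. As $k$ increases from $1$ to $n$, this condition weakens
from positive Ricci curvature to positive scalar curvature.

Extending the surgery theorem of Gromov--Lawson~\cite{GL} and
Schoen--Yau~\cite{SY}, Wolfson~\cite{Wo} proved that for $k\geq2$ the
condition survives surgeries of codimension at least
$\max\{n+2-k,3\}$.\footnote{The earlier preprint~\cite{WoPre} asserts
this for every codimension at least three. We refer to the restricted
range of the published paper.} For $k=2$ this allows connected sums and
one-handles, and he conjectured that a closed manifold of two-positive
Ricci curvature has virtually free fundamental group. Highly connected
examples were given by Crowley and Wraith~\cite{CW}.

H.~Chen and Y.~Zhang~\cite{CZ} recently disproved the conjecture. For
$k,m\geq2$ they perturbed the product metric on $\TT^k\times\SSph^m$ to
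one of $k$-positive Ricci curvature, so that $\mathbb Z^2$ occurs when
$k=2$. They also proved that for $k\geq3$ no metric near the product has
two-positive Ricci curvature. Our first result shows that, for large
$m$, such metrics nevertheless exist, and that the torus can be replaced
by any closed manifold.

\begin{theorem}\label{thm:product}
Let $N$ be a closed connected manifold of dimension $k\geq2$.
\begin{enumerate}
\item[(i)] There is $m_0=m_0(N)$ such that $N\times\SSph^m$ admits a
metric of two-positive Ricci curvature for every $m\geq m_0$.
\item[(ii)] For every $m\geq2$, the manifold $N\times\SSph^m$ admits a
metric of $k$-positive Ricci curvature.
\end{enumerate}
\end{theorem}

If $\pi_1(N)$ is infinite, and in particular if $N=\TT^k$, the index
two in (i) is optimal by the Bonnet--Myers theorem. By (ii), one can
take $m_0=2$ for every closed surface. For $k\geq3$ our $m_0$ is not
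explicit, and we do not decide whether (i) holds for all $m\geq2$. The
first case left open is $\TT^3\times\SSph^2$.

The second result settles the question about fundamental groups in
every dimension $n\geq4$.

\begin{theorem}\label{thm:groups}
Let $n\geq4$. Every finitely presented group is the fundamental group of
a closed orientable $n$-manifold of two-positive Ricci curvature.
\end{theorem}

The dimension bound is sharp, because closed manifolds of positive
scalar curvature in dimensions two and three have virtually free
fundamental groups. The corresponding realization theorem is due to
Carr~\cite{Ca} for positive scalar curvature, and to Z.~Chen and
H.~Zhang~\cite{CZb} for positive biorthogonal curvature in dimension
four. For $n\geq5$, Theorem~\ref{thm:groups} follows from the case
$k=2$ of the next statement, which permits surgery on circles.

\begin{theorem}\label{thm:surgery}
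Let $M^n$ be a closed manifold of $k$-positive Ricci curvature, where
$2\leq k\leq n$. Every manifold obtained from $M$ by a surgery of
codimension at least $\max\{n+1-k,4\}$ admits a metric of $k$-positive
Ricci curvature. The metric can be kept unchanged outside any given
neighborhood of the surgery sphere.
\end{theorem}

The proofs proceed as follows. We first localize the perturbation
of~\cite{CZ}. In a warped product with a small sphere fiber, it raises
the Ricci trace along the base by as much as we like, over a prescribed
region. Together with a conformal neck, this gives
Theorem~\ref{thm:surgery}, and hence handles of index at most two for
two-positive Ricci curvature. Handles of higher index are attached with
the help of a weight function, which is then exchanged for additional
sphere dimensions. The conformal neck is not available for circles in
dimension four. There we build a singular manifold from spherical
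tetrahedra and short circles, and perform surgery along its singular
curves.

Section~\ref{sec:warped} contains curvature formulas and two smoothing
lemmas. Section~\ref{sec:local} gives the localized perturbation and
proves Theorem~\ref{thm:product}(ii). Theorems~\ref{thm:surgery},
\ref{thm:product}(i), and~\ref{thm:groups} are proved in
Sections~\ref{sec:neck}, \ref{sec:weight}, and~\ref{sec:groups},
respectively.

\section{Warped products and smoothing}\label{sec:warped}

By Ky Fan's principle, $\sigma_k(T)$ is the least trace of $T$ on a
$k$-plane. Hence $\sigma_k$ is superadditive, and the $k$-positive forms
make up an open convex cone that is stable under adding nonnegative
forms. For a function $f$, put $\Ric_{g,f}=\Ric_g+\nabla^2f$. We call a
metric $g$, or a pair $(g,f)$, \emph{$k$-positive} if $\Ric_g$,
respectively $\Ric_{g,f}$, is $k$-positive everywhere. We write
$\gamma_m$ for the unit round metric on $\SSph^m$, and
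$\Delta=\tr\nabla^2$.

In an orthonormal splitting $TX\oplus\RR^q$, the Ricci tensor of a
warped product $g+\rho^2\gamma_q$ on $X\times\SSph^q$ is
\begin{equation}\label{eq:warped}
 \Rcal(\rho)=\Bigl(\Ric_g-q\frac{\nabla^2\rho}{\rho}\Bigr)\oplus
 \Bigl(-\frac{\Delta\rho}{\rho}
       +(q-1)\frac{1-|d\rho|^2}{\rho^2}\Bigr)\Id_q .
\end{equation}
For a metric $dt^2+e^{2u(t)}\gamma_p+e^{2v(t)}\gamma_m$ with weight
$f(t)$, put $W=pu'+mv'-f'$. The eigenvalues of $\Ric_{g,f}$ along the
three factors are
\begin{equation}\label{eq:double}
\begin{aligned}
 \lambda_t&=-W'-pu'^2-mv'^2,\\
 \lambda_u&=-u''-Wu'+(p-1)e^{-2u},\\
 \lambda_v&=-v''-Wv'+(m-1)e^{-2v}.
\end{aligned}
\end{equation}

Fix a smooth probability density $\omega$ of mean one, supported in
$[2/3,4/3]$. For positive numbers $a_1,\ldots,a_l$, define the
regularized minimum
\[
 \mu(a_1,\ldots,a_l)=\int\min_i(t_ia_i)\prod_i\omega(t_i)\,dt_i .
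\]
It is smooth, symmetric, concave, nondecreasing, and homogeneous of
degree one, and $0<\mu\leq\min_ia_i$. An argument that exceeds twice
another argument can be deleted, and $\mu(a_1)=a_1$.

\begin{lemma}\label{lem:min}
Let $\rho_1,\ldots,\rho_l$ be positive functions on $(X,g)$ such that
every $\Rcal(\rho_i)$ is two-positive. Suppose that $q=1$, or that
$|d\rho_i|\leq1$ for all $i$. Then $\Rcal(\rho)$ is two-positive for
$\rho=\mu(\rho_1,\ldots,\rho_l)$.
\end{lemma}

\begin{proof}
Let $\mu_i$ be the partial derivatives of $\mu$, and put
$\theta_i=\mu_i\rho_i/\rho$. Then $0\leq\mu_i\leq\theta_i$ and
$\sum\theta_i=1$. Concavity gives
$\nabla^2\rho/\rho\leq\sum\theta_i\nabla^2\rho_i/\rho_i$. Also
$|d\rho|^2\leq\sum\theta_i|d\rho_i|^2$. If all $|d\rho_i|\leq1$, then
$\rho\leq\rho_i$ gives
\[
 \frac{1-|d\rho|^2}{\rho^2}\geq
 \sum_i\theta_i\frac{1-|d\rho_i|^2}{\rho_i^2}.
\]
In either case $\Rcal(\rho)\geq\sum\theta_i\Rcal(\rho_i)$.
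\end{proof}

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on
$(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0<\delta<1/2$, the
cutoff $\chi_\delta(r)=\chi(\log r/\log\delta)$ vanishes for
$r\geq\delta$, equals one for $r\leq\delta^2$, and satisfies
\begin{equation}\label{eq:cutoff}
 |(r\partial_r)^j\chi_\delta|\leq C_j/|\log\delta|\qquad(j\geq1).
\end{equation}
The next lemma is an elementary case of local flexibility; see B\"ar and
Hanke~\cite{BH}.

\begin{lemma}\label{lem:jet}
Let $(g,f)$ be two-positive, and let $r$ be the distance to a compact
submanifold $\Sigma$ without boundary. Let $g'$ be a metric near
$\Sigma$ with the same first jet as $g$ along $\Sigma$, such that
$(g',f)$ is two-positive along $\Sigma$. Then
$(g+\chi_\delta(r)(g'-g),f)$ is two-positive for small $\delta$.
\end{lemma}

\begin{proof}
We have $g'-g=O(r^2)$. On $\{r\leq\delta\}$, the first jet of the new
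metric is therefore within $O(\delta)$ of that of $g$.
By~\eqref{eq:cutoff}, derivatives of the cutoff contribute
$O(1/|\log\delta|)$ to its second derivatives. Its weighted Ricci tensor
is thus $(1-\chi_\delta)\Ric_{g,f}+\chi_\delta\Ric_{g',f}+o(1)$, and
convexity gives the claim.
\end{proof}

\section{The localized spherical perturbation}\label{sec:local}

Let $k,m\geq2$. Let $(B^k,h)$ be compact, possibly with boundary, and
let $w$ be a positive function on $B$. By~\eqref{eq:warped}, the Ricci
trace of $h+\eps^2w^2\gamma_m$ along $TB$ is
\[
 Q=\scal_h-m\frac{\Delta w}{w}.
\]
If $Q>0$, this metric is $k$-positive for small $\eps$. We now remove
that hypothesis on a prescribed region.

\begin{proposition}\label{prop:gain}
Let $\tau\in C^\infty(B)$ vanish near $\partial B$, and let
$X_1,\ldots,X_k$ be an orthonormal frame on a neighborhood of
$\supp\tau$. Suppose that
\begin{equation}\label{eq:gain}
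 Q+\frac{4\tau^4}{m+1}\geq c_0>0\qquad\text{on }B.
\end{equation}
Then there is $\eps_0>0$ such that, for $0<\eps\leq\eps_0$, the manifold
$B\times\SSph^m$ has a $k$-positive metric equal to
$h+\eps^2w^2\gamma_m$ over $B\setminus\supp\tau$. This metric is
invariant under the group $O(m-2)$ fixing the first three coordinates of
$\RR^{m+1}$.

If the frame is global, $\eps_0$ depends only on $k,m,c_0$ and on bounds
for $\tau$, $\log w$, the functions $h([X_a,X_b],X_d)$, and their
iterated derivatives along the frame.
\end{proposition}

The matrix $K$ below and the correction by a Poisson equation come
from~\cite{CZ}, and the rotation fields $V_a$ correspond to the
connection used there. The new features are the curved base and the
scaling, in which the connection grows as the deformation $sK$ shrinks.
We give a complete computation.

\begin{proof}
Let $x,y,z$ be the first three coordinates on $\SSph^m$. Put
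\[
 K=\begin{pmatrix}x&-y\\-y&-x\end{pmatrix}\oplus0_{k-2},\qquad
 V_1=y\partial_z-z\partial_y,\qquad V_2=z\partial_x-x\partial_z,
\]
and $V_a=0$ for $a\geq3$. The upper blocks of $V_1K$ and $V_2K$ are
$\left(\begin{smallmatrix}0&z\\z&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}z&0\\0&-z\end{smallmatrix}\right)$. Hence
\begin{equation}\label{eq:symmetric}
 V_aK_{bd}\ \text{is totally symmetric and trace-free in }a,b,d.
\end{equation}
Direct calculation also gives
\begin{equation}\label{eq:commutators}
 [V_1,V_2]=y\partial_x-x\partial_y,\qquad
 (dK\,K-K\,dK)_{12}=2(x\,dy-y\,dx).
\end{equation}

For small $s>0$ and a function $\phi$ on $B\times\SSph^m$, which will
depend on $s$ but not on $\eps$, set
\[
 Z_a=X_a+s^{-1}\tau V_a,\qquad P=e^{\eps^2\phi}e^{s\tau K},\qquad
 e_a=\sum_bP_{ab}Z_b .
\]
Let $g$ be the metric that restricts to $\eps^2w^2\gamma_m$ on the
spheres and for which the $e_a$ are orthonormal and orthogonal to the
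spheres. We call the sphere directions vertical and the span of the
$e_a$ horizontal. Constants in $O(\cdot)$ are independent of $s$ and
$\eps$, while those in $O_s(\cdot)$ may depend on $s$.

\smallskip\noindent
\emph{Step 1. The horizontal trace.}
Write $[e_a,e_b]=\sum_dc_{ab}^de_d+\Omega_{ab}$ with $\Omega_{ab}$
vertical, and put $\kappa_a=\sum_bc_{ba}^b$ and $\ell_a=e_a\log w$.
Since the $V_a$ are Killing fields, vertical vectors $U,U'$ satisfy
$\langle\nabla_Ue_a,U'\rangle=\ell_a\langle U,U'\rangle$. In particular
$\dv e_a=\kappa_a+m\ell_a$. For a vertical field $U$ we have
$\langle[U,e_a],e_b\rangle=(U(P)P^{-1})_{ab}$, and
$\det P=e^{k\eps^2\phi}$. The Koszul formula therefore gives
\begin{align}
 \sum_a\nabla_{e_a}e_a&=-\sum_a\kappa_ae_a+kw^{-2}\nabla^{\SSph}\phi,
 \notag\\
 2\langle\nabla_Ue_a,e_b\rangle&=J_{ab}(U)-\langle\Omega_{ab},U\rangle,
 \qquad J=dP\,P^{-1}-(dP\,P^{-1})^T.
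 \label{eq:koszul}
\end{align}
Here $dP$ is the differential along the sphere, and $\nabla^{\SSph}$ and
$\Delta_{\SSph}$ refer to $\gamma_m$.

We sum the identity
$\Ric(e,e)=\dv(\nabla_ee)-e(\dv e)-\tr(\nabla e\circ\nabla e)$ over
$e=e_a$. The purely horizontal and purely vertical parts of the last
term are quadratic in the $c_{ab}^d$ and the $\ell_a$, respectively.
With $U_i$ a vertical orthonormal frame, its mixed part contributes
\[
 -2\sum_{a,b,i}\langle\nabla_{U_i}e_a,e_b\rangle
               \langle\nabla_{e_b}e_a,U_i\rangle
 =2\sum_{a<b}\langle\nabla_{\Omega_{ab}}e_a,e_b\rangle .
\]
Using~\eqref{eq:koszul}, we obtain
\[
 \sum_a\Ric_g(e_a,e_a)
 =\dv\bigl(kw^{-2}\nabla^{\SSph}\phi\bigr)+\Theta
  -\sum_{a<b}|\Omega_{ab}|_g^2,
\]
where, for a universal quadratic polynomial $\mathcal P$,
\begin{equation}\label{eq:Theta}
 \Theta=-\sum_ae_a(2\kappa_a+m\ell_a)+\mathcal P(c,\ell)
        +\sum_{a<b}J_{ab}(\Omega_{ab}).
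\end{equation}
Let $\Theta_s$ be the value of $\Theta$ for $\phi=0$. It is independent
of $\eps$. Since $|\Omega_{ab}|_g^2=O_s(\eps^2)$,
\begin{equation}\label{eq:trace}
 \sum_a\Ric_g(e_a,e_a)
 =kw^{-2}\Delta_{\SSph}\phi+\Theta_s+O_s(\eps^2).
\end{equation}

\smallskip\noindent
\emph{Step 2. The fiber average.}
We compute $\Theta_s$, so for the moment $\phi=0$. The functions
$e_aP_{bd}$ extend smoothly to $s=0$, with value $\tau^2V_aK_{bd}$. In
\[
 [e_a,e_b]=\sum_d(e_aP_{bd}-e_bP_{ad})Z_d
           +\sum_{i,j}P_{ai}P_{bj}[Z_i,Z_j],
\]
the coefficients of the first sum are therefore $O(s)$,
by~\eqref{eq:symmetric}. It follows that $c_{ab}^d$ and $\ell_a$ extend
smoothly to $s=0$, with values $h([X_a,X_b],X_d)$ and $X_a\log w$.
Moreover,
\[
 \Omega_{ab}=s^{-2}\tau^2[V_a,V_b]+O(s^{-1}),\qquad
 J=-s^2\tau^2(dK\,K-K\,dK)+O(s^3).
\]
By~\eqref{eq:commutators}, the last sum in~\eqref{eq:Theta} equals
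$2\tau^4(x^2+y^2)+O(s)$.

If $\psi=\psi_0+s\psi_1+O(s^2)$ is a smooth family of functions and
$\psi_0$ is a function on $B$, then
$e_a\psi=X_a\psi_0+\tau V_a\psi_1+O(s)$. The middle term has mean zero
on every sphere. Up to $O(s)$, the first two terms of~\eqref{eq:Theta}
thus have the same mean as they do for $\tau\equiv0$, namely $Q$. The
mean of $x^2+y^2$ is $2/(m+1)$. Hence the fiber mean of $\Theta_s$ is
\[
 \overline\Theta_s=Q+\frac{4\tau^4}{m+1}+O(s).
\]
Now let $\phi$ be the solution of
$kw^{-2}\Delta_{\SSph}\phi=\overline\Theta_s-\Theta_s$ with mean zero on
each sphere. It is smooth and $O(m-2)$-invariant, and it vanishes over
$B\setminus\supp\tau$. So $g$ extends by the warped product metric.
By~\eqref{eq:gain} and~\eqref{eq:trace},
\begin{equation}\label{eq:tracebound}
 \sum_a\Ric_g(e_a,e_a)\geq c_0-O(s)-O_s(\eps^2).
\end{equation}

\smallskip\noindent
\emph{Step 3. The mixed block.}
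Fix $o\in\supp\tau$, and take normal coordinates $\theta$ with
$\partial_{\theta^a}=X_a$ at $o$. Reparametrize the sphere over $\theta$
by the time-one flow of $s^{-1}\tau(o)\sum_a\theta^aV_a$, which is a
rotation. In the new coordinates $(\theta,\zeta)$ we have
$Z_a=\partial_{\theta^a}$ along the sphere over $o$. The vertical part
of $g$ is therefore $\eps^2w^2|d\zeta-\sum_aY_ad\theta^a|^2$, where the
vertical fields $Y_a$ vanish at $\theta=0$.

Put $\theta=\eps\xi$, so that $Y_ad\theta^a=O_s(\eps^2)$. As an identity
of two-jets along $\xi=0$,
\[
 \eps^{-2}g=g_0+\eps g_1+O_s(\eps^2),
\]
where, with $\tau$, $w$, and $X_dw$ evaluated at $o$,
\begin{align*}
 g_0&=\sum(e^{-2s\tau K})_{ab}\,d\xi^ad\xi^b+w^2\gamma_m,\\
 g_1&=\sum\xi^d\bigl(-2\tau^2V_dK_{ab}+O(s)\bigr)d\xi^ad\xi^b
      +2w\sum\xi^d(X_dw)\,\gamma_m .
\end{align*}
The metric $g_0$ is within $O(s)$ of a flat--round product. It has no
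mixed Ricci curvature, because $\xi\mapsto-\xi$ is an isometry. At a
product metric, the linearization of $\Ric$ in a block-diagonal
direction $\eta$ has mixed components
\[
 \frac12\Bigl(\partial_i\sum_b\partial_b\eta_{ab}
 +\partial_a\nabla^j\eta_{ij}-\partial_a\partial_i\tr\eta\Bigr),
\]
where $i,j$ are sphere indices. For $\eta=g_1|_{s=0}$ all three terms
vanish, by~\eqref{eq:symmetric} and because the vertical block of $\eta$
is a multiple of $\gamma_m$ depending only on $\xi$. In an orthonormal
horizontal--vertical frame, the Ricci tensor of $\eps^{-2}g$ is thus
\[
 \begin{pmatrix}D&C^*\\C&E\end{pmatrix},\qquad
 |D|+\bigl|E-(m-1)w^{-2}\Id\bigr|+\eps^{-1}|C|=O(s)+O_s(\eps).
\]

\smallskip\noindent
\emph{Step 4. The eigenvalue sum.}
By the Cauchy--Schwarz inequality, this matrix is bounded below by
$(D-2w^2C^*C)\oplus(E-\frac12w^{-2}\Id)$. For small $s$, and then small
$\eps$, the $k$ lowest eigenvalues of the latter matrix belong to its
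first block. With~\eqref{eq:tracebound}, this gives
\[
 \sigma_k(\Ric_g)\geq\eps^{-2}\bigl(\tr D-2w^2\tr C^*C\bigr)
 \geq c_0-O(s)-O_s(\eps).
\]
Choose first $s$ and then $\eps_0$ small. Over $B\setminus\supp\tau$ we
have $Q\geq c_0$, and~\eqref{eq:warped} applies. Each estimate over a
point of $B$ involves only the jets of the data at that point, which
proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}\textup{(ii)}]
Choose a metric $h$ on $N$ whose scalar curvature is positive outside a
small open ball. For $k=2$, a conformal change does this, since
$\scal_h-2\Delta u$ can be any function with the same integral as
$\scal_h$. For $k\geq3$, every smooth function that is negative
somewhere is a scalar curvature, by Kazdan and Warner~\cite{KW}. Apply
Proposition~\ref{prop:gain} with $w=1$ and with $\tau$ large on the ball
and supported in a slightly larger ball.
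\end{proof}

In the surgery constructions, the radius $R$ below will depend on
$\eps$. We therefore need a filling that is uniform in $R$.

\begin{corollary}\label{cor:fill}
Let $p\geq1$ and $m\geq2$. Let $b,w$ be positive functions on
$[t_0,t_1]$ such that $Q>0$ for the base $dt^2+b^2g_{\RR^p}$ and the
function $w$. There is $\eps_0>0$ such that, for all $0<\eps\leq\eps_0$
and all $R\geq1$, the manifold $D^{p+1}\times\SSph^m$ has an
$O(m-2)$-invariant $(p+1)$-positive metric equal to
\[
 dt^2+R^2b(t)^2\gamma_p+\eps^2w(t)^2\gamma_m
\]
near its boundary $\{t=t_1\}$.
\end{corollary}

\begin{proof}
Extend $b$ and $w$ to positive functions on $(-\infty,t_1]$, constant
for $t\leq t_0-1$. Fix a cutoff $\eta$ that is zero for $t\leq t_0-1$
and one for $t\geq t_0$. With $r=t-t_0+1+R$ as the radial coordinate on
a disc, put
\[
 h=dt^2+\bigl(\eta Rb+(1-\eta)r\bigr)^2\gamma_p .
\]
This metric is Euclidean for $r\leq R$. In Cartesian coordinates, $h$
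and $h^{-1}$ are bounded with all derivatives, uniformly in $R\geq1$.
The same holds for the frame obtained by the Gram--Schmidt process. Thus
$Q$ is uniformly bounded. On $[t_0,t_1]$ it has a uniform positive lower
bound, because the curvature of $\SSph^p$ only increases it. Apply
Proposition~\ref{prop:gain} with a fixed function $\tau(t)$ that is a
large constant for $t\leq t_0$ and vanishes near $t_1$.
\end{proof}

\section{Conformal necks and the surgery theorem}\label{sec:neck}

Let $\Sigma\cong\SSph^p$ be a framed embedded sphere in $(M^n,g)$, where
$n=p+m+1$. After orthonormalizing the framing, the normal exponential
map identifies a neighborhood of $\Sigma$ with $\SSph^p\times D^{m+1}$.
Let $r$ be the distance to $\Sigma$.

\begin{lemma}\label{lem:neck}
Let $2\leq k\leq n$ and $(k-1)(m-1)>p$. There is $\alpha=\alpha(n)>0$,
with $2p\alpha<1$, that has the following property. Let $(g,f)$ be
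$k$-positive and $0<\eps\leq1/2$. Then $(g,f)$ can be changed, in an
arbitrarily small neighborhood of $\Sigma$, to a $k$-positive pair on
the complement of an open tube around $\Sigma$, with a boundary collar
on which the weight is zero and the metric is a constant multiple of
\begin{equation}\label{eq:collar}
 dt^2+R^2t^{-2\alpha}\gamma_p+\eps^2t^2\gamma_m,\qquad1\leq t\leq2,
\end{equation}
for some $R\geq1$. The boundary is $\{t=1\}$. If $f\equiv0$, the new
weight vanishes identically.
\end{lemma}

\begin{proof}
\emph{Step 1. A conformal change.}
Near $\Sigma$ we have $\nabla^2r=r^{-1}\Pi+O(1)$, where $\Pi$ is the
orthogonal projection onto the tangent spaces of the normal $m$-spheres.
Let $\tilde g=e^{2u(r)}g$ with $u'=-A(r)/r$ and $A\geq0$. The formula
\[
 \Ric_{\tilde g}=\Ric_g-(n-2)(\nabla^2u-du^2)
                 -\bigl(\Delta u+(n-2)|du|^2\bigr)g
\]
and the estimate $\tilde\nabla^2f-\nabla^2f=O(A/r)$ give
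\begin{equation}\label{eq:conformal}
 \Ric_{\tilde g,f}=\Ric_{g,f}+r^{-2}(AT+\mathcal E),\qquad
 T=(m-1)g+(n-2)(\Pi-dr^2),
\end{equation}
where $|\mathcal E|\leq C_n(A^2+r|A'|)+C_{g,f}\,Ar$. Norms and
eigenvalues are taken with respect to $g$, which does not affect
$k$-positivity. The radial eigenvalue of $T$ is $-p$, and the others are
at least $m-1$. By hypothesis, $\sigma_k(T)\geq1$.

Fix $0<a\leq1/(2n)$ with $nC_na\leq1/8$. If $r_0$ is small, then
\begin{equation}\label{eq:slack}
 \sigma_k(AT+\mathcal E)\geq A/2\qquad\text{whenever }
 r\leq r_0,\quad A\leq a,\quad r|A'|\leq aA.
\end{equation}
Let $A$ and $u$ vanish for $r\geq r_0$. As $r$ decreases to $r_0/2$, let
$A$ rise to a constant $A_0\in(0,a)$, so small that $k$-positivity
persists by openness. For $r\leq r_0/2$, set
$A=A_0(a/A_0)^{\chi_\delta(r)}$. By~\eqref{eq:cutoff}, the
estimate~\eqref{eq:slack} applies if $\delta$ is small. Thus
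$(\tilde g,f)$ is $k$-positive on $M\setminus\Sigma$, and near $\Sigma$
the metric $\tilde g$ is a constant multiple of $r^{-2a}g$.

\smallskip\noindent
\emph{Step 2. Passing to the model.}
Put $b=\eps/(1-a)\leq1$ and $g_*=\gamma_p+dr^2+b^2r^2\gamma_m$. With a
new and smaller $\delta$, replace $(r^{-2a}g,f)$ by
\[
 \Bigl(r^{-2a}\bigl((1-\chi_\delta)g+\chi_\delta g_*\bigr),\
       (1-\chi_\delta)f\Bigr).
\]
We claim that this pair is $k$-positive for small $\delta$. Otherwise it
fails at points with $r=r_i\leq\delta_i\to0$. Dilate Fermi coordinates
at their foot points by $r_i^{-1}$, and multiply the metrics by
$r_i^{2a-2}$. By~\eqref{eq:cutoff}, along a subsequence the cutoffs
converge to a constant, smoothly on compact subsets of $\{r>0\}$. Hence
the weights converge to a constant, and the metrics converge to
\[
 r^{-2a}\bigl(g_{\mathrm{flat}}+dr^2+b_1^2r^2\gamma_m\bigr),
 \qquad b\leq b_1\leq1,
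\]
with $g_{\mathrm{flat}}$ a flat metric on $\RR^p$. For $b_1=1$ this is
$k$-positive, by~\eqref{eq:conformal} and~\eqref{eq:slack} in Euclidean
space. By~\eqref{eq:warped}, decreasing $b_1$ adds a nonnegative form to
the Ricci tensor. This contradiction proves the claim.

For $r\leq\delta^2$, put $t=r^{1-a}/(1-a)$ and $\alpha=a/(1-a)$, so that
$2p\alpha<1$. The metric $r^{-2a}g_*$ becomes
$dt^2+ct^{-2\alpha}\gamma_p+\eps^2t^2\gamma_m$ with $c>0$. Remove
$\{t<t_*\}$ for small $t_*$ and replace $t$ by $t/t_*$ to
obtain~\eqref{eq:collar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
The codimension is $m+1$, so the hypothesis says that $p\leq k-1$ and
$m\geq3$. Hence Lemma~\ref{lem:neck} applies with $f=0$.

If $p=0$, fix a positive even function $w$ with $w=|t|$ for $|t|\geq1$.
Join the two components of the collar by $dt^2+\eps^2w^2\gamma_m$, which
is two-positive for small $\eps$.

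If $p\geq1$, the functions $b=t^{-\alpha}$ and $w=t$ on $[1,2]$ give
\[
 t^2Q=-p\alpha(1+\alpha)+p\alpha(m-1-p\alpha)
     =p\alpha\bigl(m-2-(p+1)\alpha\bigr)>0.
\]
Choose $\eps\leq1/2$ as in Corollary~\ref{cor:fill}, and then apply
Lemma~\ref{lem:neck}. Whatever the resulting $R$, the corollary replaces
the collar by a $(p+1)$-positive $D^{p+1}\times\SSph^m$ with the same
metric near $t=2$. Since $p+1\leq k$, the resulting metric is
$k$-positive.
\end{proof}

\section{Weighted surgery and the product theorem}\label{sec:weight}

Reiser and Tripaldi~\cite[Theorem~C]{RT} showed that the condition
$\Ric_{g,f}>0$ survives surgery of codimension at least three on a round
totally geodesic sphere of dimension at least two along which $df=0$.
For two-positivity in high codimension, Lemma~\ref{lem:neck} lets us use
the same idea with no geometric hypothesis on the sphere.

\begin{lemma}\label{lem:weighted}
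Let $p\geq2$ and $m\geq p+2$. If a closed manifold $M^{p+m+1}$ carries a
two-positive pair $(g,f)$, then so does every manifold obtained from it
by surgery on a $p$-sphere.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:neck} with $k=2$. In the notation
of~\eqref{eq:double}, the collar has $u=\log R-\alpha\log t$,
$v=\log(\eps t)$, and $W=(m-p\alpha)/t$. Hence
\[
 t^2\lambda_t=-p\alpha(1+\alpha),\qquad
 t^2(\lambda_t+\lambda_u)\geq\alpha(m-1-p-2p\alpha)>0 .
\]
Fix a function $v_0$ on $[1,2]$ that is constant near $1$, equals
$\log t$ near $2$, and satisfies $0\leq v_0'\leq1/t$. Replace $v$ by
$\log\eps+v_0$ and the weight by $m(v_0-\log t)$. Then $W$ and
$\lambda_u$ are unchanged, and $\lambda_t$ does not decrease. Moreover
$\lambda_v\to\infty$ as $\eps\to0$, uniformly in $R$. So the collar
stays two-positive if $\eps$ was chosen small.

On $\RR^{p+1}$ consider the paraboloid metric
$(1+r^2)dr^2+r^2\gamma_p$ with weight $-r^2/2$. Here
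\[
 \lambda_t=\frac{p-1}{(1+r^2)^2},\qquad
 \lambda_u=\frac1{(1+r^2)^2}+\frac{p-2}{1+r^2},\qquad
 e^uW=\frac{p+r^2}{\sqrt{1+r^2}} .
\]
Both eigenvalues are positive, and the scale-invariant quantity $e^uW$
tends to infinity with $r$. Take a disc on whose boundary
$e^uW>R(m-p\alpha)$, and scale it so that its boundary sphere has radius
$R$. Form its product with the round $m$-sphere of radius $e^{v(1)}$.
Attach this product to the collar at $t=1$, adding a constant to its
weight so that the weights agree there.

Near $t=1$ the function $v$ is constant. The functions $u$ and
$\Phi=pu+mv-f$ are continuous, and their derivatives $u'$ and $W$ both
jump strictly downward at $t=1$. We smooth this corner by Perelman's
method~\cite{Pe}. On $[1-\delta,1+\delta]$, replace $u$ and $\Phi$ by
the cubic polynomials with the same first jets at the endpoints. Their
first derivatives stay bounded, and their second derivatives are at most
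$-c/\delta$ for some $c>0$. By~\eqref{eq:double}, all eigenvalues are
positive on this interval when $\delta$ is small. The functions are now
$C^1$ and piecewise smooth. Since~\eqref{eq:double} is affine in the
second derivatives and two-positivity is an open convex condition,
mollifying near the two endpoints preserves it.
\end{proof}

Lott~\cite{Lo} used warped products with spheres to turn weighted Ricci
curvature into Ricci curvature. In the following variant the sphere
collapses along a boundary.

\begin{lemma}\label{lem:unweight}
Let $X$ be a compact manifold of dimension at least two with nonempty
boundary. Suppose that its double carries a two-positive pair $(g,f)$
invariant under the reflection. Then $\partial(X\times D^{q+1})$ has a
two-positive metric for all sufficiently large $q$.
\end{lemma}

\begin{proof}
Near $\partial X$ write $g=dr^2+g_r$, where $r$ is the signed distance,
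positive in $X$, and $g_r$ is even in $r$. The metric
$dr^2+(1-\Lambda r^2)g_r$ has the same first jet along $\partial X$, and
its Ricci tensor there is larger by at least $\Lambda g$. Take $\Lambda$
large and apply Lemma~\ref{lem:jet}. We may then assume that $g_r$ is
still even and that
\[
 \Ric_g>0,\qquad\nabla^2r\leq0,\qquad\Delta r<0
 \qquad\text{for }0<r\leq r_0 .
\]
By~\eqref{eq:warped}, $\Rcal(r)$ is positive definite on this collar for
every $q$.

Put $\rho_0=\delta e^{-f/q}$. The first block of $\Rcal(\rho_0)$ is
$\Ric_{g,f}-q^{-1}df^2$, which is two-positive on $X$ for all large $q$.
Fix such a $q$. The remaining eigenvalue tends to infinity as
$\delta\to0$. Choose $\delta$ so small that $\Rcal(\rho_0)$ is
two-positive, $|d\rho_0|\leq1$, and $4\rho_0<r_0$.

Let $\rho=\mu(r,\rho_0)$ on the collar and $\rho=\rho_0$ elsewhere. By
Lemma~\ref{lem:min}, $g+\rho^2\gamma_q$ is two-positive over the
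interior of $X$. Near $\partial X$ it equals $g_r+dr^2+r^2\gamma_q$.
Since $g_r$ is even, this extends smoothly across the zero section of
$\partial X\times\RR^{q+1}$. The Ricci tensor is positive definite there
as well, because $-\Delta r/r$ has a positive limit for large $\Lambda$.
The resulting closed manifold is $\partial(X\times D^{q+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}\textup{(i)}]
Choose a handle decomposition
$D^k=N_0\subset N_1\subset\cdots\subset N_l=N$ in order of increasing
index. Put $M_i=\partial(N_i\times D^{k+2})$, with the involution that
reflects the last coordinate of $D^{k+2}$. Then $M_0=\SSph^{2k+1}$ and
$M_l=N\times\SSph^{k+1}$. A handle of index $p+1$ changes $M_i$ by
surgery on a tube $\SSph^p\times D^{m+1}$, where
\[
 p\leq k-1,\qquad m=2k-p\geq\max\{p+2,3\}.
\]
The involution acts on this tube by reflecting the last coordinate of
$D^{m+1}$.

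Start with the round metric on $M_0$. Perform the surgeries with
$p\leq1$ by Theorem~\ref{thm:surgery} for two-positive metrics, and then
the remaining ones by Lemma~\ref{lem:weighted}. Each step preserves the
involution. Indeed, the orthonormalized framing and the normal
exponential map are equivariant, all cutoffs are radial, and the
reflection belongs to $O(m-2)$. We obtain an invariant two-positive pair
on $N\times\SSph^{k+1}$, which is the double of $X=N\times D^{k+1}$. By
Lemma~\ref{lem:unweight}, the manifold
$\partial(X\times D^{q+1})=N\times\SSph^{k+1+q}$ has a two-positive
metric for all large $q$.
\end{proof}

\section{Prescribing the fundamental group}\label{sec:groups}

For circles in dimension four, the hypothesis of Lemma~\ref{lem:neck}
with $k=2$ fails. We work instead with singular curves whose links are
two-spheres of small area. The following lemma makes such a link round.
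The use of thin links, and their slow deformation at fixed area, go back
to Perelman~\cite{Pe} and to Colding and Naber~\cite{CN}.

Let $\psi$ be a smooth even function on $[-A,A]$, positive in the
interior, with $\psi(\pm A)=0$ and $\psi'(\pm A)=\mp2$. Then
\begin{equation}\label{eq:link}
 g_\psi=\psi^{-1}d\xi^2+\psi\,d\vartheta^2,\qquad
 \vartheta\in\RR/2\pi\mathbb Z,
\end{equation}
is a smooth metric on the sphere with height function $\xi/A$. Its area
form is $d\xi\wedge d\vartheta$ and its Gauss curvature is $-\psi''/2$.
The function $\psi_1=(A^2-\xi^2)/A$ gives $A\gamma_2$.

\begin{lemma}\label{lem:round}
Suppose that $A<1/4$ and that $g_\psi$ has curvature at least one. Let
$0<w_0<1$. For every sufficiently small $w_1>0$, there is a metric of
positive Ricci curvature on $(0,w_0]\times\SSph^2$, invariant under
$\xi\mapsto-\xi$ and $\vartheta\mapsto-\vartheta$, that equals
$(1-w^2)^{-1}dw^2+w^2g_\psi$ near $w=w_0$ and equals
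\begin{equation}\label{eq:tip}
 w_1^2\bigl(dt^2+4A\sin^2t\,\gamma_2\bigr),\qquad
 w=2w_1\sin t,\quad0<t\leq\pi/6,
\end{equation}
for $w\leq w_1$.
\end{lemma}

\begin{proof}
For $0\leq\lambda\leq1$, let $h_\lambda$ be the metric~\eqref{eq:link}
defined by $(1-\lambda)\psi+\lambda\psi_1$. Its curvature $K_\lambda$ is
at least $1+\lambda$. For a nonincreasing function $\lambda(w)$,
consider
\[
 F^{-1}dw^2+w^2h_{\lambda(w)},\qquad F=1-w^2+\lambda/2 .
\]
Let a dot denote $-w\,d/dw$, and assume that $\dot\lambda\leq1$. Since
the area form of $h_\lambda$ is fixed, the shape operator of a level set
of $w$ is $w^{-1}\sqrt F(\Id-\dot\lambda S_\lambda)$, where
$S_\lambda=\frac12h_\lambda^{-1}\partial_\lambda h_\lambda$ is
trace-free. The Riccati, Codazzi, and Gauss equations give, in an
orthonormal frame with normal index $0$,
\begin{align*}
 w^2\Ric_{00}&=-wF'+O(\dot\lambda^2)
   =2w^2+\tfrac12\dot\lambda+O(\dot\lambda^2),\\
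 w^2\Ric_{0i}&=O(\dot\lambda),\\
 w^2\Ric_{ij}&=\bigl(K_\lambda-F-\tfrac12wF'\bigr)\delta_{ij}
   +O(\dot\lambda+|\ddot\lambda|).
\end{align*}
The constants depend only on $\psi$, and
$K_\lambda-F-\frac12wF'\geq2w^2+\lambda/2$. Suppose that
$\dot\lambda+|\ddot\lambda|\leq\eta\lambda$ with $\eta$ small. Then the
diagonal blocks of $w^2(\Ric-2\Id)$ are at least $\dot\lambda/4$ and
$\lambda/4$, while its mixed block has squared norm
$O(\eta\lambda\dot\lambda)$. Hence $\Ric\geq2$.

Let $\lambda$ vanish near $w_0$ and rise to a constant $\lambda_0>0$ as
$w$ decreases to $w_0/2$. If $\lambda_0$ is small, the Ricci curvature
stays positive by openness. For $w\leq w_0/2$, put
$\lambda=\lambda_0^{1-\chi_\delta(w)}$. By~\eqref{eq:cutoff}, the
preceding estimate applies if $\delta$ is small.

For $w\leq\delta^2$ the link is $A\gamma_2$ and $F=3/2-w^2$. With this
link and an arbitrary positive $F$, the Ricci eigenvalues are $-F'/w$
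and $(A^{-1}-F)/w^2-F'/(2w)$. They are positive if $F'<0$ and $F\leq4$.
For $w_1<\delta^2/2$, we can change $F$ within these constraints so that
$F=4-(w/w_1)^2$ on $(0,w_1]$. This gives~\eqref{eq:tip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $\Gamma$ be finitely presented. If $n\geq5$, perform on the round
$\SSph^n$ one orientable $0$-surgery for each generator. Represent the
relators by disjoint embedded circles, whose normal bundles are trivial,
and perform surgery on them. The result has fundamental group $\Gamma$,
and it is two-positive by Theorem~\ref{thm:surgery}.

Now let $n=4$. Let $\eps_0$ be given by Corollary~\ref{cor:fill} for
\begin{equation}\label{eq:data}
 p=1,\quad m=2,\quad b=1,\quad w=\sin t,\quad
 [t_0,t_1]=[\pi/12,\pi/8].
\end{equation}
These data have $Q=2$. Fix $0<\kappa<1/4$ with $4\kappa\leq\eps_0^2$.

\smallskip\noindent
\emph{Step 1. A two-complex.}
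Choose a closed oriented surface $S$ and an epimorphism
$\pi_1(S)\to\Gamma$. Its kernel is normally generated by finitely many
immersed closed curves. Add to these the boundaries of slightly enlarged
triangles of a fine triangulation, and put all the curves in general
position. Their union $G$ is a connected four-valent graph. Each
complementary region lies in an enlarged triangle, so it is a disc
because $G$ is connected.

Attach a disc to $S$ along each curve. The resulting complex $L$ has
one-skeleton $G$ and fundamental group $\Gamma$. Three sheets of $L$
meet along every edge of $G$. At every vertex, each of the six pairs of
half-edges spans exactly one corner of a two-cell: four corners lie in
$S$, and two lie in the attached discs.

\smallskip\noindent
\emph{Step 2. A three-manifold with corners.}
For each vertex of $G$, take a copy of the spherical tetrahedron
$\SSph^3\cap[0,\infty)^4$, with coordinates $x_1,\ldots,x_4$. Match its
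vertices with the four half-edges, and hence its edges with the six
corners. On its interior put
\begin{equation}\label{eq:rho}
 \rho=\mu\Bigl((x_i)_i,\ \bigl(\kappa(x_i+x_j)\bigr)_{i<j}\Bigr).
\end{equation}
Near the vertex $x_4=1$, the arguments involving $x_4$ can be deleted.
There $x_i=y_i\sin t$ for $i\leq3$, where $t$ is the distance to the
vertex and $y$ lies in the triangle
$\triangle=\SSph^2\cap[0,\infty)^3$.

The construction for $p=0$ in Section~\ref{sec:neck}, applied to two
unit four-spheres, is rotationally symmetric. It gives a two-positive
tube $dt^2+\beta(t)^2\gamma_3$, $t\in I$, joining the complements of two
arbitrarily small balls. Remove such small balls at all vertices of the
tetrahedra. For each edge of $G$, join the two corresponding triangles
by $I\times\triangle$ with metric $dt^2+\beta^2\gamma_2$, matching their
corners as the three sheets of $L$ prescribe. Extend $\rho$
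by~\eqref{eq:rho}, using the three functions $x_i=\beta(t)y_i$. This is
consistent at both ends because $\mu$ is symmetric.

We obtain a compact three-manifold with corners $(X,g_X)$, homotopy
equivalent to $G$. Its edges form disjoint closed curves
$c_1,\ldots,c_l$, which represent the attaching curves of the two-cells
of $L$. Thus
\begin{equation}\label{eq:pione}
 \pi_1(X)/\langle\!\langle c_1,\ldots,c_l\rangle\!\rangle\cong\Gamma .
\end{equation}

\smallskip\noindent
\emph{Step 3. A singular four-manifold.}
Over $X\setminus\bigcup c_j$, take the flat circle bundle with holonomy
$\vartheta\mapsto-\vartheta$ along orientation-reversing loops and
trivial holonomy otherwise. Collapse its fibers over the boundary. The
result is an orientable four-manifold $Z$. Collapsing kills exactly the
class of the fiber, so $\pi_1(Z)=\pi_1(X)$. Give $Z$ the metric
$g_X+\rho^2d\vartheta^2$.

If $x$ is a linear combination of the $x_i$ with a unit coefficient
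vector, then $g_X+x^2d\vartheta^2$ is locally isometric, where $x>0$, to
the unit four-sphere or to the tube. For $q=1$, the
tensor~\eqref{eq:warped} is unchanged when the warping function is
multiplied by a constant. Hence Lemma~\ref{lem:min} applies
to~\eqref{eq:rho}. Near an open boundary face $\{x_i=0\}$ we have
$\rho=x_i$. The metric on $Z$ is therefore smooth and two-positive.

Near a curve $c_j$, given locally by $x_1=x_2=0$, write
$(x_1,x_2)=w(\cos\varphi,\sin\varphi)$ with $0\leq\varphi\leq\pi/2$.
There
\[
 \rho=w\varrho(\varphi),\qquad
 \varrho=\mu\bigl(\cos\varphi,\ \sin\varphi,\
         \kappa(\cos\varphi+\sin\varphi)\bigr).
\]
So the corresponding end of $Z$ is a flat $\SSph^2$-bundle over an
annulus $B$, with metric
\[
 g_B+w^2g_Y,\qquad g_Y=d\varphi^2+\varrho^2d\vartheta^2 .
\]
Concavity and homogeneity of $\mu$ give $\varrho''\leq-\varrho$, so
$g_Y$ has curvature at least one. The substitution
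$d\xi=\varrho\,d\varphi$ puts $g_Y$ in the form~\eqref{eq:link}, with
$\psi=\varrho^2$ and
\[
 A=\frac12\int_0^{\pi/2}\varrho\,d\varphi\leq\kappa .
\]
The holonomy of the end lies in the group generated by
$\xi\mapsto-\xi$ and $\vartheta\mapsto-\vartheta$. Since $Z$ is
orientable, it is either the identity or
$(\xi,\vartheta)\mapsto(-\xi,-\vartheta)$.

\smallskip\noindent
\emph{Step 4. Standardizing the ends.}
Consider the auxiliary metric $g_B+w^2\gamma_2$ on $B\times\SSph^2$. It
is again locally isometric to the unit four-sphere or to the tube, and
it extends to a smooth two-positive $O(3)$-invariant metric on
$\SSph^1\times D^3$. By symmetry, the core circle is a geodesic and the
constant normal frames are parallel. In Fermi coordinates, with
arclength $s$ on the core, the metric therefore has the same first jet
along the core as the two-positive metric $ds^2+dr^2+\sin^2r\,\gamma_2$.

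The interpolation of Lemma~\ref{lem:jet} preserves the warped form. So
we may change $(g_B,w)$ near the core, keeping $g_B+w^2\gamma_2$
two-positive, to arrange that $g_B=ds^2+dr^2$ and $w=\sin r$ for small
$r$. Replacing $\gamma_2$ by $g_Y$ adds a nonnegative form to the Ricci
tensor, so the modified metric on $Z$ is two-positive.

The end is now locally the product of a line with
$(1-w^2)^{-1}dw^2+w^2g_Y$. Modify the second factor by
Lemma~\ref{lem:round}. This is compatible with the holonomy, and the
product of a line with a metric of positive Ricci curvature is
two-positive. After scaling by $w_1^{-2}$, the innermost part of the end
is locally
\[
 ds^2+dt^2+\eps^2\sin^2t\,\gamma_2,\qquad0<t\leq\pi/6,\qquad
 \eps=2\sqrt A\leq\eps_0 .
\]
Here $s$ has period $2\pi R$, where $R\to\infty$ as $w_1\to0$, while
$\eps$ stays fixed.

\smallskip\noindent
\emph{Step 5. Filling the ends.}
If the holonomy is nontrivial, it is a rotation of the round sphere
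through the angle $\pi$. Let $V$ be the Killing field of unit angular
speed about its axis. In a global trivialization the metric is
\[
 ds^2+dt^2+\eps^2\sin^2t\,\bigl|d\zeta+(2R)^{-1}V\,ds\bigr|^2,
 \qquad\zeta\in\SSph^2 .
\]
Multiply $V$ by a fixed cutoff in $t$ that is one near $\pi/6$ and zero
for $t\leq\pi/7$. On $[\pi/8,\pi/6]$ the resulting metric is within
$O(R^{-1})$ of the untwisted one in $C^2$, so it is two-positive for
large $R$.

In either case the metric near $t=\pi/8$ is now
$dt^2+R^2\gamma_1+\eps^2\sin^2t\,\gamma_2$, with $R\geq1$. By
Corollary~\ref{cor:fill} for the data~\eqref{eq:data}, we can replace
$\{t\leq\pi/8\}$ by a two-positive $D^2\times\SSph^2$. Doing this at
every end gives a closed orientable four-manifold of two-positive Ricci
curvature. By van Kampen's theorem, the fillings kill exactly the normal
closure of the classes $c_j$. By~\eqref{eq:pione}, the fundamental group
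is $\Gamma$.
\end{proof}

\end{document}
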